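\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmA}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Diff}{\operatorname{Diff}}

\begin{document}

\title[Exotic nonleaves: a short proof]{Exotic nonleaves with infinitely many ends:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meni\~no Cot\'on and Schweitzer proved that the complement of an infinite, compact, totally disconnected tame set in a closed simply connected topological $4$--manifold carries a continuum of smooth structures, none of which occurs on a leaf of a $C^{1,0}$ codimension one foliation of a compact manifold. We give a short proof. The main point is that only finitely many ends of such a leaf could have a finite orbit under the first return map of a transverse flow.

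The same argument gives their criterion for $C^{1,0}$ nonleaves, without its nonperiodicity hypothesis.
\end{abstract}

\maketitle

\section*{Introduction}

J. Sondow \cite{Sondow} asked which manifolds occur as leaves of foliations of compact manifolds. A noncompact leaf runs through the same flow boxes infinitely often, so one expects its distant parts to resemble one another. Nonleaves are built by making those parts too different.

C. Meni\~no Cot\'on and P. Schweitzer \cite{MS2} showed that in dimension $4$ this can be done with the smooth structure alone, even for codimension one foliations that are merely of class $C^{1,0}$. Our purpose is to give a simpler proof of their theorem.

\medskip

\noindent{\bf Historical background.} Every open surface is a leaf in codimension one, by J. Cantwell and L. Conlon \cite{CC}. In dimension $3$ and above, E. Ghys \cite{Ghys} and T. Inaba, T. Nishimori, M. Takamura and N. Tsuchiya \cite{INTT} found nonleaves detected by the fundamental group. Further topological examples appear in \cite{AH,SS}. Obstructions coming from exotic smoothings were introduced in \cite{MS1} for $C^2$ foliations and extended in \cite{MS2} to $C^{1,0}$ foliations. More recently, Meni\~no Cot\'on \cite{Menino} showed that some $C^2$ nonleaves are leaves of $C^1$ foliations, so the regularity matters.

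The following is \cite[Theorem 1]{MS2}. (We use the numbering of the arXiv version.)

\begin{thmA}\label{t:main}
Let $\Lambda$ be an infinite, compact, totally disconnected tame subset of a closed simply connected topological $4$--manifold $M$. Then $M\setminus\Lambda$ has a continuum of pairwise nondiffeomorphic smoothings, none of which is diffeomorphic to a leaf of a $C^{1,0}$ codimension one foliation of a compact manifold.
\end{thmA}

Here \emph{tame} means that for each $\varepsilon>0$ one can cover $\Lambda$ by finitely many disjoint open $4$--cells of diameter less than $\varepsilon$; compare \cite{Bing}.

We deduce Theorem~\ref{t:main} from the criterion below. Its two alternative hypotheses are explained in Definition~\ref{d:anchored}, and only the first is needed for Theorem~\ref{t:main}.

\begin{thmA}\label{t:criterion}
Let $W$ be a connected open smooth manifold that is anchored or $1$-rigid. Suppose that infinitely many ends of $W$ have a finite orbit under $\Diff(W)$. Then no transversely oriented $C^{1,0}$ codimension one foliation of a compact manifold has a leaf diffeomorphic to $W$. If $W$ is anchored, transverse orientability is not needed.
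\end{thmA}

The $1$-rigid case contains the main criterion of \cite[Theorem 3.6]{MS2}. There the ends in question must in addition be smoothly nonperiodic and form a discrete set, and each may be diffeomorphic to only a uniformly bounded number of other ends.

The proof in \cite{MS2} fibers an open saturated set over the circle, takes a Dippolito octopus decomposition of its completion, and follows the boundary of the nucleus through a long case analysis. Its ends are supplied by Taubes' theorem \cite{Taubes}. Since they are large, several further embedding obstructions are needed to exclude nonproper leaves. Here the return map is built directly in flow boxes, the case analysis is replaced by one lemma about homeomorphisms (Lemma~\ref{l:ends}), and smoothly periodic ends play no role. Our ends come from the small exotic $\R^4$'s of S. De Michelis and M. Freedman \cite{DF}. All the examples are therefore open subsets of a single manifold, and nonproper leaves are excluded for all of them at once. In \cite[Remark 4.20]{MS2} the smooth Schoenflies problem is named as the obstacle to distinguishing general exotic ends once punctures accumulate on them. We bypass it with B. Mazur's swindle \cite{Mazur}.

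Several ideas are borrowed. The plan of proving properness by Reeb stability and then studying a monodromy is due to Ghys \cite{Ghys}. Section~\ref{s:return} is a direct version of that plan, and it contains the ideas behind Dippolito's stability theorem \cite{Dippolito} and Hector's trivialization lemma as they are used in \cite{MS1,MS2}. Locating an end by iterating a path from $x$ to $h^k(x)$ occurs in \cite[Lemma 3.9]{MS2}, and Lemma~\ref{l:ends} is a relative of R. Halin's results on the ends fixed by an automorphism of a graph \cite{Halin}. The use of Furuta's theorem in Lemma~\ref{l:large} is due to L. Taylor \cite{Taylor}. No result of \cite{MS1,MS2} is assumed.

Sections~\ref{s:return} and~\ref{s:criterion} prove Theorem~\ref{t:criterion} and are valid in every dimension. Section~\ref{s:exotica} treats exotic $\R^4$'s, and Section~\ref{s:nonleaves} constructs the smoothings of Theorem~\ref{t:main}.

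\section{A necessary condition to be a leaf}\label{s:return}

In this section and the next, $\FF$ is a transversely oriented codimension one foliation of a compact manifold $Z$. It is of class $C^{1,0}$, that is, its leaves are $C^1$ and tangent to a continuous plane field. Leaves carry their manifold topology, and $\overline L$ denotes the closure of a leaf $L$ in $Z$. A $C^1$ diffeomorphism between smooth manifolds can be approximated in the strong topology by smooth ones \cite[Chapter 2]{Hirsch}, which have the same effect on ends, so we need not distinguish the two.

\begin{definition}\label{d:anchored}
Let $W$ be a connected open smooth manifold. An \emph{anchor} of $W$ is a relatively compact open set $U$ such that $W$ does not contain infinitely many disjoint open sets diffeomorphic to $U$. We call $W$ \emph{anchored} if it has an anchor, is simply connected, and is simply connected at its ends. The last condition means that, given a compact set $C$, all loops outside some larger compact set contract in $W\setminus C$.

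Following \cite{MS2}, we call $W$ \emph{$1$-rigid} if, in every foliation $\FF$ as above, each leaf diffeomorphic to $W$ has a saturated open neighborhood foliated as the product $W\times(-1,1)$.
\end{definition}

In both cases a leaf diffeomorphic to $W$ has trivial holonomy.

\begin{notation}
Let $\phi_t$ be the flow of a smooth vector field transverse to $\FF$. Cover $Z$ by the interiors of finitely many \emph{boxes}. These are compact charts $D^n\times[0,1]$, each extending to a slightly larger chart of the same kind, whose \emph{plaques} $D^n\times\{s\}$ lie in leaves and whose \emph{verticals} $\{x\}\times[0,1]$ are flow segments, traversed upwards. Each plaque is regarded as belonging to a specified box. For a leaf $L$ and $x\in L$ put
\[
\tau(x)=\inf\{t>0:\ \phi_t(x)\in\overline L\}\in[0,\infty].
\]
If $Z$ has boundary, we first double it along its boundary leaves and take the vector field tangent to the transverse boundary. Some plaques are then half--disks, and nothing else changes.
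\end{notation}

We use three elementary facts about foliations, for which see \cite{CandelConlon}.
\begin{itemize}
\item[(F1)] The plaques in a leaf form a locally finite cover of it. Sliding from one plaque to another along the flow is a diffeomorphism. The closure of a leaf is saturated.
\item[(F2)] (Reeb stability.) A compact connected subset of a leaf with trivial holonomy has a connected open neighborhood $O$ in the leaf that is the central slice of an open set $O\times(-1,1)\subset Z$, whose slices lie in leaves and whose verticals are flow segments.
\item[(F3)] A foliation of $N\times[0,1]$ that is transverse to the fibers and has $N\times\{0\}$ and $N\times\{1\}$ as leaves is the suspension of an action of $\pi_1(N)$ on a fiber by increasing homeomorphisms, its \emph{total holonomy}.
\end{itemize}

Our goal in this section is the following statement.

\begin{proposition}\label{p:return}
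Let $W$ be anchored or $1$-rigid, and let $L$ be a leaf diffeomorphic to $W$. Then $L$ is proper, $0<\tau<\infty$, and $h(x)=\phi_{\tau(x)}(x)$ defines a diffeomorphism of $L$ onto itself.
\end{proposition}

\begin{lemma}\label{l:proper}
Under these hypotheses $L$ is proper, and it is the only leaf in $\overline L$ diffeomorphic to $W$.
\end{lemma}

\begin{proof}
Let $L'\subset\overline L$ be a leaf diffeomorphic to $W$. If $W$ is $1$-rigid, then $L$ meets the product neighborhood of $L'$ and so is one of its slices. Both assertions follow.

If $W$ is anchored, apply (F2) to a compact connected subset of $L'$ containing an anchor and any given point. Each slice contains a copy of the anchor, so only finitely many slices lie in $L$. The central slice lies in $\overline L$, so it is one of them, and it is isolated among them. Hence $L'=L$, and $L$ is proper.
\end{proof}

Thus each plaque of $L$ is isolated among the plaques of $\overline L$ in its box. So $\tau$ is locally bounded away from $0$ and, as $\overline L$ is closed, lower semicontinuous. Moreover,
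\begin{equation}\label{e:injective}
(x,t)\mapsto\phi_t(x)\ \text{ is injective on }\ \{(x,t)\in L\times\R:\ 0<t\leq\tau(x)\}.\tag{$*$}
\end{equation}
Indeed, $\phi_t(x)=\phi_s(y)$ with $t>s>0$ would give $\phi_{t-s}(x)=y\in L$, although $0<t-s<\tau(x)$.

Call a plaque of $L$ \emph{last} (resp.\ \emph{first}) if it is the highest (resp.\ lowest) plaque of $\overline L$ in its box. The union $C$ of the finitely many last plaques is a compact subset of $L$. On any other plaque of $L$, the function $\tau$ is the flow time to the next plaque of $\overline L$ in the same box.

\begin{definition}
Pull $\FF$ back to $L\times\R$ by the local diffeomorphism $(x,t)\mapsto\phi_t(x)$. The resulting foliation is transverse to the lines $\{x\}\times\R$. A \emph{sheet} over a subset of $L$ is a continuous real function $u$ on it whose graph lies locally in local leaves of this foliation. We write $\Phi_u(x)=\phi_{u(x)}(x)$. Let $G$ be the set of sheets over the whole of $L$ that satisfy $0\leq u\leq\tau$.
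\end{definition}

For example, $0\in G$, and $\tau$ is a sheet over $L\setminus C$. Two sheets over a connected set that agree at one point are equal. In particular $G$ is totally ordered.

\begin{lemma}\label{l:sheets}
For each $u\in G$, the map $\Phi_u$ is a diffeomorphism of $L$ onto a leaf $L_u$. The set $G$ has a greatest element.
\end{lemma}

\begin{proof}
For the first assertion we may suppose $u>0$. Then $\Phi_u$ is a local diffeomorphism into a leaf, and it is injective by \eqref{e:injective}. It slides each plaque that is not last onto a plaque of the same box. Its image is therefore the union of the compact set $\Phi_u(C)$ and a family of plaques. By (F1) the image is closed in the leaf as well as open, so it is the whole leaf.

Suppose that $\{u(x):u\in G\}$ is unbounded for some $x$, so that $\tau(x)=\infty$. Let $T$ bound the flow time along any vertical of any box. There are finitely many boxes, so we can find $u,u'\in G$ with $u>0$ and $u'(x)>u(x)+T$ such that $\Phi_u(x)$ and $\Phi_{u'}(x)$ lie in the same box. The vertical through the second point crosses the plaque of the first at a point $\phi_t(x)$ with $t>u(x)$. This point lies in $L_u$, so it equals $\phi_{u(y)}(y)$ for some $y\in L$. By \eqref{e:injective}, $y=x$ and $t=u(x)$, a contradiction.

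Hence $v=\sup G$ is finite. In a product chart around $(x,v(x))$, the graphs of the $u\in G$ with $u(x)$ close to $v(x)$ are horizontal slices. So is their upper limit, the graph of $v$. Thus $v\in G$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:return}]
Let $v=\max G$. Suppose that $v(x)=\tau(x)$ at some point. Then $v>0$ and $L_v\subset\overline L$, so $v=\tau$ everywhere by the definition of $\tau$. Lemma~\ref{l:proper} gives $L_v=L$, and we are done.

It remains to rule out $v<\tau$, which we do by constructing a larger element of $G$. Over $L\setminus C$, the region $v\leq t\leq\tau$ is a foliated interval bundle as in (F3). Take a compact connected codimension zero submanifold $Q\subset L$ with $C\subset\mathring Q$. Let $N_1,\dots,N_r$ be the components of $L\setminus\mathring Q$, and pick $x_i\in\partial N_i$. We claim that, for a suitable $Q$, the total holonomy over $N_i$ fixes every $t\in[v(x_i),\tau(x_i)]$ sufficiently close to $v(x_i)$.

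If $W$ is anchored, choose $Q$ so large that loops in the $N_i$ contract in $L\setminus C$. The total holonomy is then trivial. If $W$ is $1$-rigid, then $L_v$ has a product neighborhood, so for $t$ close to $v(x_i)$ the points $\phi_t(x_i)$ lie on distinct leaves. Were such a $t$ moved by a holonomy map $g$, one of $g(t)$ and $g^{-1}(t)$ would be even closer to $v(x_i)$ and would give the same leaf. This proves the claim. Hence each of these points $(x_i,t)$ lies on a sheet over $N_i$ between $v$ and $\tau$.

Add finitely many paths to $Q$ to obtain a compact connected set $Q'$ with every $Q'\cap N_i$ connected. By (F2), applied in $L_v$, there are sheets $w>v$ over $Q'$ as close to $v$ as we wish. If $w$ is close enough, then $w<\tau$ on $Q'$ by semicontinuity, and the claim provides a sheet over each $N_i$ through $(x_i,w(x_i))$. That sheet agrees with $w$ on the connected set $Q'\cap N_i$. Together they form an element of $G$ greater than $v$, which is impossible.
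\end{proof}

\section{A criterion for nonleaves}\label{s:criterion}

The return map shifts the plaques of each box one step upwards. This is all that we need to know about it.

\begin{definition}
Let $h$ be a homeomorphism of a connected manifold $L$. A \emph{chain} is a sequence $(P_j)_{j\in J}$ of nonempty compact path connected sets, its \emph{terms}, indexed by an interval $J\subset\Z$ and satisfying $P_{j+1}=h(P_j)$ whenever $j,j+1\in J$. It is \emph{complete} if $J=\Z$.
\end{definition}

\begin{lemma}\label{l:ends}
Suppose that the terms of some family of chains, counted with multiplicity, form a locally finite cover of $L$, and that all but finitely many of these chains are complete. Then only finitely many ends of $L$ have a finite orbit under $h$.
\end{lemma}

We first deduce the criterion.

\begin{proof}[Proof of Theorem~\ref{t:criterion}]
A simply connected leaf lifts diffeomorphically to the transverse orientation cover, so in both cases we may assume $\FF$ transversely oriented. Let $L$ be a leaf diffeomorphic to $W$, and let $h$ be given by Proposition~\ref{p:return}. If a plaque of $L$ is not last, $h$ carries it to the next plaque of $\overline L$ in its box, which thus lies in $L$. Since $h$ is onto, $h^{-1}$ is the first return map to $\overline L$ for the reversed flow, so it carries a plaque that is not first to the preceding one.

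The plaques of $L$ therefore fall into chains that can stop only at a last plaque and start only at a first plaque. At most two chains per box are incomplete. By (F1) and Lemma~\ref{l:ends}, only finitely many ends of $L$ have a finite orbit under $h$, contrary to the hypothesis on $W$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:ends}]
By local finiteness, any union of terms is closed and its components are path connected unions of terms.

\smallskip
\noindent{\bf Step 1.} \emph{There is a finite set $\mathcal E$ of ends such that no chain accumulates on an end outside $\mathcal E$.}

Let $A$ be the union of the chains that have no final term, and let $K$ be the union of the final terms of the others. Then $K$ is compact and $h(A)\subset A$, so $h$ induces a self-map of the set of components of $A$. Only finitely many of these components meet $K$.

If $A\neq L$, then by the connectedness of $L$ each component $A_0$ of $A$ meets a term $P$ of a chain that has a final term. Since $h^j(P)\subset K$ for some $j\geq0$, the set $h^j(A_0)$ meets $K$. So every forward orbit of components keeps returning to one fixed finite set. It follows that every component is eventually periodic, and that only finitely many are periodic. This is also true when $A=L$.

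Let $A_0$ be a periodic component, say $h^k(A_0)\subset A_0$ with $k>0$, and fix $x\in A_0$. Every term contained in $A_0$ lies in a compact connected set $S\subset A_0$ containing $x$ and $h^k(x)$. The sets $h^{kj}(S)$, $j\geq0$, are connected, and consecutive ones meet. They eventually leave every compact set, because $S$ is covered by finitely many terms of chains with no final term. Hence they converge to an end, namely $\lim_j h^{kj}(x)$, which does not depend on $S$.

We get one end for each periodic component, and these finitely many ends account for the accumulation of all chains as $j\to+\infty$. The same argument for $h^{-1}$ deals with $j\to-\infty$.

\smallskip
\noindent{\bf Step 2.} \emph{An end $\mathbf e$ that is fixed by some $h^k$, $k>0$, belongs to $\mathcal E$.}

Otherwise, choose a neighborhood $N$ of $\mathbf e$ that has compact frontier and does not accumulate on $\mathcal E$. Let $Y$ be the union of the complete chains that miss the frontier of $N$, so that $h(Y)=Y$. Only finitely many chains have been left out, and by Step 1 they do not accumulate on $\mathbf e$. So some component $Y_0$ of $Y$ is a neighborhood of $\mathbf e$.

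Now $Y_0\subset N$, since $Y_0$ is connected, meets $N$ and misses its frontier. Also $h^k(Y_0)=Y_0$, since both sets are components of $Y$ and neighborhoods of $\mathbf e$. Thus every $k$th term of some complete chain lies in $N$. These terms accumulate on an end, which belongs to $\mathcal E$ by Step 1. This contradicts the choice of $N$.
\end{proof}

\section{Exotic $\R^4$'s}\label{s:exotica}

\subsection{Background}
Two ends are \emph{diffeomorphic} if some diffeomorphism between neighborhoods of them takes one end to the other. Orientations are ignored. We write $H$ for the intersection form of $S^2\times S^2$. Besides the disk theorem \cite[Chapter 8]{Hirsch} and the generalized Schoenflies theorem \cite{Brown}, we use the following classical results.

\begin{theorem}\label{t:quoted}\
\begin{enumerate}
\item[(a)] {\rm(Freedman \cite{Freedman})} A closed simply connected topological $4$--manifold with $b_2=0$ is homeomorphic to $S^4$.
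\item[(b)] {\rm(Quinn \cite{Quinn})} The complement of a point in a connected topological $4$--manifold is smoothable.
\item[(c)] {\rm(Casson, Freedman; see \cite[Example 5.6 and Proposition 2.2]{Taylor})} Some open set $E\subset\#^3(S^2\times S^2)$ is homeomorphic to $\R^4$ and has its end diffeomorphic to the end of a smoothing of $Y\setminus\{\ast\}$, where $Y$ is a closed simply connected topological $4$--manifold with intersection form $\pm2E_8$.
\item[(d)] {\rm(Furuta \cite{Furuta})} If a closed smooth spin $4$--manifold has intersection form $\pm2mE_8\oplus nH$ with $m,n>0$, then $n\geq2m+1$.
\item[(e)] {\rm(De Michelis, Freedman \cite{DF})} Uncountably many pairwise nondiffeomorphic open subsets of the standard $\R^4$ are homeomorphic to $\R^4$.
\end{enumerate}
\end{theorem}

\subsection{A large exotic $\R^4$}
The next lemma is needed only for $M=S^4$. Its proof follows \cite[Theorem 5.3]{Taylor}.

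\begin{lemma}\label{l:large}
The manifold $E$ has an anchor.
\end{lemma}

\begin{proof}
In topological coordinates on $E$, take a closed round ball $\Delta$ so large that $E\setminus\mathring\Delta$ is identified with a closed neighborhood of the end of $Y\setminus\{\ast\}$. There the sphere $\partial\Delta$ bounds a compact deformation retract $Y_0$ of $Y\setminus\{\ast\}$, which is simply connected with form $\pm2E_8$. Let $U\supset\Delta$ be a larger open round ball. In any smooth copy of $U$ we can replace $\Delta$ by $Y_0$ and obtain a smooth manifold, since the two smooth structures agree near $\partial\Delta$.

If $E\subset\#^3(S^2\times S^2)$ contained three disjoint copies of $U$, two of them would have the same orientation. Making the replacement in those two would give a closed simply connected smooth manifold with the even form $\pm4E_8\oplus3H$. This manifold is spin, which contradicts Theorem~\ref{t:quoted}(d).
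\end{proof}

\subsection{Small exotic $\R^4$'s}
The following counting argument is well known; see \cite[Exercise 9.4.13]{GS} and \cite[Corollary 4.18]{MS2}.

\begin{lemma}\label{l:small}
There are open sets $R_1,R_2,\ldots\subset S^4$, homeomorphic to $\R^4$, whose ends are diffeomorphic neither to each other nor to the end of the standard $\R^4$.
\end{lemma}

\begin{proof}
Fix a smoothing $R$ of $\R^4$ and an exhaustion of it by compact smooth submanifolds $K_j$. Any smoothing of $\R^4$ with the same end is obtained by gluing a compact smooth manifold to some $R\setminus\mathring K_j$. There are countably many choices for $j$, for the compact manifold, and for the isotopy class of the gluing map. So the family in Theorem~\ref{t:quoted}(e) has uncountably many different ends.
\end{proof}

\subsection{Nonisolated ends}
We shall puncture the $R_n$ along sets that may accumulate on their ends. The next lemma will show that the ends remain distinguishable.

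\begin{lemma}\label{l:swindle}
Let $\mathbf e$ be an end of a connected smooth $4$--manifold $N$. Let $B_1,B_2,\dots$ be disjoint smooth closed balls in $N$, either finite in number or converging to $\mathbf e$. Let $f$ be a homeomorphism of $N$ onto an open subset of $S^4$ that restricts to a smooth embedding on a neighborhood of $N\setminus\bigcup_i\mathring B_i$. Then $\mathbf e$ is diffeomorphic to the end $f(\mathbf e)$ of $f(N)$.
\end{lemma}

\begin{proof}
We may assume that there is at least one ball. Join each $B_i$ to $\mathbf e$ by a smooth proper ray. If there are infinitely many, draw them in smaller and smaller connected neighborhoods of $\mathbf e$, so that they form a locally finite family. By general position, we can make them embedded and disjoint from each other and from the other balls. Thickening gives a locally finite family of disjoint, smooth, properly embedded closed half--spaces $T_i$ with $B_i\subset\mathring T_i$.

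It suffices to find diffeomorphisms $T_i\to f(T_i)$ equal to $f$ near $\partial T_i$. Extended by $f$, they give a diffeomorphism $N\to f(N)$, and it takes $\mathbf e$ to $f(\mathbf e)$ because it agrees with $f$ on $\partial T_1$.

Cut $S^4$ along the smooth sphere $f(\partial B_i)$, and cap both pieces with standard balls using $f|_{\partial B_i}$. This gives closed oriented smooth manifolds $\Sigma\supset f(B_i)$ and $\Sigma'$ with $\Sigma\#\Sigma'=S^4$. The restriction of $f$ to $T_i\setminus\mathring B_i$ identifies $f(T_i)$ with $T_i\#\Sigma$. By the disk theorem, the connected sum of a ball with $\Sigma$ and $\Sigma'$ is diffeomorphic to that ball, by a map that is the identity near the boundary. Now apply Mazur's swindle to
\[
T_i\#\Sigma\#\Sigma'\#\Sigma\#\Sigma'\#\cdots,
\]
with the summands attached at points that tend to infinity along a ray in $\mathring T_i$. Cancelling the first with the second, the third with the fourth, and so on, inside disjoint balls, gives $T_i$. Cancelling the second with the third, the fourth with the fifth, and so on, gives $T_i\#\Sigma$. Neither operation changes anything near $\partial T_i$.
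\end{proof}

\section{The exotic nonleaves}\label{s:nonleaves}

Let $M$ and $\Lambda$ be as in Theorem~\ref{t:main}. In a cover of $\Lambda$ by finitely many disjoint open cells, each cell meets $\Lambda$ in a compact set, which we may assume nonempty. So the cells can be shrunk to closed balls with bicollared boundaries whose interiors still cover $\Lambda$. The complement $Q$ of these interiors is compact, and it is simply connected by van Kampen's theorem. Every compact subset of $M\setminus\Lambda$ lies in such a $Q$. The same reasoning inside each ball $B$ shows that $\mathring B\setminus\Lambda$ is connected and simply connected. Therefore $M\setminus\Lambda$ is simply connected and simply connected at its ends, and its end compactification is $M$.

Since $\Lambda$ is infinite and compact, it contains distinct points $p_0,p_1,p_2,\dots$ with $p_n\to p_0$.

\begin{lemma}\label{l:anchor}
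Some smoothing $V$ of $M\setminus\{p_0\}$ has an anchor $U$ with $\overline U\cap\Lambda=\emptyset$.
\end{lemma}

\begin{proof}
If $b_2(M)>0$, take any smoothing (Theorem~\ref{t:quoted}(b)) and let $U=\mathring Q$, with $Q$ as above. The intersection form of $U$ is that of $M$, so it is nondegenerate. Two disjoint copies of $U$ would thus span a subgroup of rank $2b_2(M)$ in $H_2(M)$, which is impossible.

If $b_2(M)=0$, then $M\setminus\{p_0\}$ is homeomorphic to $\R^4$ by Theorem~\ref{t:quoted}(a). Identify it with $E$ in such a way that the closure of the anchor of Lemma~\ref{l:large} lies in a small ball disjoint from $\Lambda$.
\end{proof}

For an infinite set $I\subset\N=\{1,2,\dots\}$, put $P_I=\{p_0\}\cup\{p_n:n\in I\}$.

\begin{proposition}\label{p:family}
There is a smoothing $M_I$ of $M\setminus P_I$ such that:
\begin{enumerate}
\item[(i)] $M_I$ embeds smoothly in $V$ by a map that is the identity on $\overline U$;
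\item[(ii)] for $n\in I$, the end $p_n$ of $M_I$ is diffeomorphic to the end of $R_n$;
\item[(iii)] $\Lambda\setminus P_I$ is covered by the interiors of a locally finite family of disjoint smooth closed balls in $M_I$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose disjoint smooth closed balls $D_n\subset V\setminus\overline U$ centered at the points $p_n$, $n\in I$, with diameters tending to $0$. Identify $D_n$ smoothly with the complement in $S^4$ of the interior of a closed round ball contained in $R_n$. Then $X_n=S^4\setminus R_n$ becomes a compact subset of $\mathring D_n$. By the generalized Schoenflies theorem, there is a homeomorphism $D_n\setminus\{p_n\}\to D_n\setminus X_n$ fixing $\partial D_n$. Extended by the identity, these maps give a homeomorphism of $M\setminus P_I$ onto the open subset $V\setminus\bigcup_{n\in I}X_n$ of $V$. The pulled back smooth structure satisfies (i) and (ii).

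To obtain (iii), write $\Lambda\setminus P_I$ as a countable disjoint union of compact open subsets $\Lambda_j$ of $\Lambda$. Cover $\Lambda_j$ by finitely many disjoint open cells that meet it, each of diameter less than $1/j$ and less than one third of the distance from $\Lambda_j$ to $(\Lambda\setminus\Lambda_j)\cup\overline U$. All these cells are disjoint, they miss $P_I\cup\overline U$, and they form a locally finite family in $M\setminus P_I$.

Each cell meets $\Lambda$ in a compact set, and a compactly supported homeomorphism of the cell squeezes that set into the interior of a smooth closed ball in the cell. As the diameters tend to $0$, these maps combine into a homeomorphism of $M$ fixing $P_I\cup\overline U$. Pulling back by it achieves (iii) and preserves (i) and (ii).
\end{proof}

\begin{definition}[The family of nonleaves]
Let $W_I=M_I\setminus\Lambda$, a smoothing of $M\setminus\Lambda$.
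\end{definition}

\begin{lemma}\label{l:fixed}
Let $f:W_I\to W_J$ be a diffeomorphism, extended over the ends to a homeomorphism of $M$, and let $n\in I$. Then either $f(p_n)=p_0$, or $n\in J$ and $f(p_n)=p_n$.
\end{lemma}

\begin{proof}
Suppose that $q=f(p_n)\neq p_0$. Then either $q=p_m$ with $m\in J$, or $q$ is a point of the smooth manifold $M_J$. In both cases $q$ has an open neighborhood $O$ such that $O\setminus\{q\}$ lies in $M_J$ and embeds smoothly in $S^4$. The end $q$ of $O\setminus\{q\}$ is that of $R_m$ in the first case, and that of the standard $\R^4$ in the second.

Take a small closed cell around $p_n$ that $f$ maps into $O$ and that meets $P_I$ only in $p_n$. Only finitely many of the balls in Proposition~\ref{p:family}(iii) meet its boundary. Remove them from its interior, let $O'$ be the component of $p_n$ in what is left, and put $N=O'\setminus\{p_n\}\subset M_I$. Each ball now either lies in $N$ or misses it, and those in $N$ are finite in number or converge to $p_n$. Their interiors cover $N\cap\Lambda$, and $f$ is a smooth embedding on $N\setminus\Lambda$.

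By Lemma~\ref{l:swindle}, the end of $R_n$ is diffeomorphic to the end $q$ of $O\setminus\{q\}$. By Lemma~\ref{l:small}, we are in the first case and $m=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The manifold $W_I$ contains $\overline U$ and embeds smoothly in $V$, so $U$ is an anchor of $W_I$. Thus $W_I$ is anchored. By Lemma~\ref{l:fixed}, each of the infinitely many ends $p_n$, $n\in I$, has an orbit of at most two points under $\Diff(W_I)$. Theorem~\ref{t:criterion} shows that $W_I$ is not diffeomorphic to a leaf of a $C^{1,0}$ codimension one foliation of a compact manifold.

If $W_I$ and $W_J$ are diffeomorphic, the same lemma shows that $I\setminus J$ and $J\setminus I$ have at most one element each. So each diffeomorphism type arises from only countably many of the $2^{\aleph_0}$ infinite sets $I\subset\N$, and a continuum of types occurs.
\end{proof}

\end{document}
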